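\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\bA}{\mathbb A}
\newcommand{\bL}{\mathbb L}
\newcommand{\bT}{\mathbb T}
\newcommand{\bV}{\mathbb V}
\newcommand{\bW}{\mathbb W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
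\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\oH}{\overline{\mathcal H}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title[Heisenberg Homology as a Verma Module]{Heisenberg Homology as a Verma Module over the Stated Skein Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Renzi and Martel realized Lyubashenko's mapping class group representations for small quantum $\fsl_2$, at odd roots of unity, inside the twisted homology of configuration spaces. We show that their isomorphism is one specialization of a theorem which holds for every simple Lie algebra, at generic parameters as well as at roots of unity, and with arbitrary Heisenberg coefficients: the image of ordinary homology in Borel--Moore homology is the Verma module of the stated skein algebra of the surface. For $\fsl_2$ we identify the whole homology, over $\Z[q^{\pm1/2}]$. We deduce a homological model for the TQFT representations of unrolled quantum groups, in every Lie type and for every cohomology class. For $\fsl_2$, such a model was conjectured by De Renzi and Martel.
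\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a compact connected oriented surface of genus $g\geq1$ with one boundary component. Its mapping class group $\Mod(\Sigma)$ acts on twisted homology groups of configuration spaces, and on spaces built from quantum groups. The two constructions are known to meet for $\fsl_2$, with one particular local system at each odd root of unity. This leaves the following problem.

\begin{question}\label{Q:main}
What is the quantum counterpart of the homology of configuration spaces of $\Sigma$ with arbitrary Heisenberg coefficients?
\end{question}

\subsection{Homological representations}

Lawrence \cite{La90} let braid groups act on the twisted homology of configuration spaces of punctured discs. In positive genus, Blanchet, Palmer, and Shaukat \cite{BPS21} replaced her abelian coefficients with modules over a Heisenberg quotient of the surface braid group. To reach Lie algebras of higher rank, one colors the points by simple roots. For discs this is due to Schechtman and Varchenko \cite{SV91}, and it was developed by Bigelow and Martel \cite{BM24}. Heisenberg local systems on colored configuration spaces of curves already occur in \cite{BFS98}.

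\subsection{Quantum representations}

A factorizable ribbon Hopf algebra gives a projective action of $\Mod(\Sigma)$ on the $g$th tensor power of its adjoint representation \cite{Ly95}. Unrolled quantum groups give a richer theory, in which surfaces carry a cohomology class $\omega$. It was constructed for $\fsl_2$ by Blanchet, Costantino, Geer, and Patureau-Mirand \cite{BCGP16}, and for all simple Lie algebras in \cite{D17,DGP18}.

There is also an algebra $\cS$ on which $\Mod(\Sigma)$ acts by automorphisms, whether or not $q$ is a root of unity. It is known as the graph algebra, the internal skein algebra, or the stated skein algebra \cite{AS96,BBJ18,Le18,GJS23}. Lyubashenko's representations can be recovered from these automorphisms \cite{F20}.

\subsection{Known isomorphisms}

In genus zero, Martel \cite{M20} identified Lawrence's representations with tensor products of Verma modules of quantum $\fsl_2$. In positive genus, De Renzi and Martel \cite[Theorem~6.1]{DM22} identified Lyubashenko's representation for small quantum $\fsl_2$ at an odd root of unity with the \emph{small} part of the homology with Schr\"odinger coefficients. Their proof compares explicit formulas for Dehn twists. The isomorphism has since been used to prove integrality \cite{DM24}, and Andreev \cite{A26} has extended it to cobordisms, for the same quantum group and the same coefficients.

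De Renzi and Martel also deformed their coefficients by a cohomology class, and conjectured that the resulting representations of the Torelli group come from unrolled quantum $\fsl_2$ \cite[Conjecture~6.6]{DM22}. The problem is raised again in \cite{DMW24}.

\subsection{Main constructions and results}

Fix a simple Lie algebra $\fg$ with simple roots $\alpha_i$. Let $q$ be a non-zero element of a field of characteristic zero such that $q^{(\alpha_i,\alpha_i)}\neq1$ for all $i$. We compare two objects.
\begin{enumerate}
\item The colored configuration spaces of $\Sigma$ carry a local system of modules over a quantum torus $\bT$, which for $\fsl_2$ is the Heisenberg group ring. Let $\cH^\dagger$ be their total middle homology relative to a boundary arc. Let $\oH$ be its image in Borel--Moore homology, the \emph{small homology}. With coefficients in a $\bT$-module $M$, we write $\oH{}^M$.
\item The algebra $\cS$ is graded by the root lattice. Let $\cS_+$ be its part of positive weight. The \emph{Verma module} of $\cS$ is $\cM=\cS/\cS\cS_+$.
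\end{enumerate}
Our answer to Question~\ref{Q:main} is the following.

\begin{theorem}\label{T:intro}
\leavevmode
\begin{enumerate}
\item There is an explicit $\Mod(\Sigma)$-equivariant isomorphism of right $\bT$-modules
\[
 \oH\cong\cS/\cS\cS_+ .
\]
If $M$ is simple, then $\oH{}^M$ is a simple $\cS$-module. At roots of unity, every simple $\cS$-module is of this form.
\item For $\fsl_2$, the whole of $\cH^\dagger$ is isomorphic to the Verma module of L\^e's stated skein algebra, over $\Z[q^{\pm1/2}]$. Borel--Moore homology is its divided power form.
\item Let $q=e^{2\pi\mathrm i/r}$, with $r\geq3$ odd, and prime to $3$ in type $G_2$. For every cohomology class $\omega$, the TQFT of the unrolled quantum group of $\fg$ assigns to the capped surface, with one point colored by the regular representation, the small homology $\oH{}^{M_\omega}$ of an explicit simple $\bT$-module $M_\omega$. This identification is projectively equivariant for all mapping classes. The same holds for $\fsl_2$ at the even roots of unity of \cite{BCGP16}.
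\end{enumerate}
\end{theorem}

The precise statements are Theorems~\ref{T:main}, \ref{T:integral}, and~\ref{T:TQFT}. They include the homological action of the quantum group. The isomorphism of mapping class group representations of \cite{DM22} is recovered in Remark~\ref{R:Lyubashenko}, with no computation of Dehn twists.

For $\fsl_2$, part (3) gives the conjectured isomorphism (Corollary~\ref{C:conjecture}), subject to two points of formulation. First, the class used to deform the coefficients in \cite{DM22} is twice the class decorating the surface. Second, the conjecture refers to an extension of the TQFT to bichrome graphs which is not constructed there. The surface involved is already an object of the TQFT of \cite{D17,DGP18}, and this is the theory we use. We do not discuss the functor of \cite{DMW24}.

The proof passes through crossingless skeins colored by modules over the quantum Borel algebra. These form a bimodule over $\cS$ and $\bT$, an idea which comes from the parabolic defects of \cite{JLSS21,BJ25}. Verma modules attached to a torus action are familiar from \cite{BLPW16}. The principle that a simple module over the skein algebra determines the mapping class group action goes back to \cite{AS96}, see also \cite{F20}. What is new is the identification of these skein modules with homology.

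\subsection{Structure of the paper}

Section~\ref{S:homological} defines the homological representations, and gives their bases and computation rules. Section~\ref{S:quantum} describes the Verma module. Section~\ref{S:iso} identifies the two, and derives the consequences for integral forms and TQFTs.

\section{Homological representations of mapping class groups}\label{S:homological}

We draw $\Sigma$ as a rectangle with $2g$ bands attached to its top side. The bottom side is $\partial_-$, and the closure of the rest of the boundary is $\partial_+$. The cores of the bands, extended down to $\partial_-$ and oriented arbitrarily, are $c_1,\dots,c_{2g}$.

Let $Q$ be the root lattice of $\fg$, let $Q_+$ be its positive cone, and let $|\nu|$ denote the height of $\nu\in Q_+$. A weight is \emph{positive} if it lies in $Q_+\smallsetminus\{0\}$. Short roots have square length $2$. Let $\Lambda$ be a lattice between $Q$ and the weight lattice. We work over a field $\Bbbk$ of characteristic zero containing the roots of $q$ needed to define the bicharacter $\chi(\lambda,\mu)=q^{(\lambda,\mu)}$ on $\Lambda$. We assume $\chi(\alpha_i,\alpha_i)\neq1$, and fix a character $\kappa:\Lambda\to\Bbbk^\times$ such that
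\begin{equation}\label{E:kappa}
 \kappa(\alpha_i)=\chi(\alpha_i,\alpha_i)^{-1}.
\end{equation}

\subsection{Diagrammatic notation}

Let $\cA$ be the category $\cT$ of finite-dimensional $\Lambda$-graded vector spaces, or one of the categories $\cB$ and $\cC$ of graded modules defined in Section~\ref{S:quantum}. Each is pivotal, with duality maps
\[
 \phi\otimes v\mapsto\phi(v),\qquad v\otimes\phi\mapsto\phi(\kappa v),\qquad
 1\mapsto\sum_b e_b\otimes e^b,\qquad 1\mapsto\sum_b e^b\otimes\kappa^{-1}e_b .
\]
Here $(e_b)$ and $(e^b)$ are dual bases, and $\kappa$ acts on weight $\lambda$ by $\kappa(\lambda)$.

Let $\cO(\cA)=\int^{V}V^*\otimes V$ be the Hopf algebra of matrix coefficients $\langle\phi,v\rangle:u\mapsto\phi(uv)$, where $u$ ranges over the algebra generated by the acting operators and the weight projections. The weight of $\langle\phi,v\rangle$ is $\wt\phi+\wt v$. The one-dimensional space $\Bbbk_\lambda$ of weight $\lambda$ has a single coefficient, denoted $e^\lambda$.

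\begin{definition}
A \emph{stated $\cA$-graph} is a graph embedded in $\Sigma$, with oriented edges colored by objects, coupons colored by morphisms, and ends on $\partial_-$, together with a \emph{state} in $V_1\otimes\dots\otimes V_m$. The ends are read from left to right. An end of color $V$ contributes $V$ if it points into $\Sigma$, and $V^*$ otherwise. Diagrams are read upwards.

The space $\Sk(\cA)$ is spanned by isotopy classes of stated graphs, modulo linearity in the state, the graphical calculus of $\cA$ inside discs, and the \emph{boundary relation}: the part of a graph lying in a collar of $\partial_-$ may be deleted, if the morphism it represents is applied to the state.
\end{definition}

This space is graded by the weight of the state, and $\Mod(\Sigma)$ acts on it. The boundary relation gives two rules.
\begin{itemize}
\item[(R1)] An arc $a$ with states $v$ at its start and $\phi$ at its end matters only through $f=\langle\phi,v\rangle$. We denote it $a[f]$. Adjacent parallel arcs can be merged by multiplying their coefficients, and $a[1]$ can be erased.
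\item[(R2)] Suppose $a$ is pushed until it touches $\partial_-$, and so splits into $a'$ followed by $a''$. Then
\[
 a[\langle\phi,v\rangle]=\sum_b a'[\langle e^b,v\rangle]\sqcup a''[\langle\phi,\kappa^{-\varepsilon}e_b\rangle],
\]
where $\varepsilon=1$ if $a$ runs from left to right at the point of contact, and $\varepsilon=0$ otherwise.
\end{itemize}
The next lemma is standard, compare \cite{BBJ18,GJS23}.

\begin{lemma}\label{L:cut}
The map $f_1\otimes\dots\otimes f_{2g}\mapsto c_1[f_1]\sqcup\dots\sqcup c_{2g}[f_{2g}]$ is an isomorphism $\cO(\cA)^{\otimes2g}\to\Sk(\cA)$.
\end{lemma}

\begin{proof}
Make a graph transverse to the cocores of the bands, and let $W_k$ be the tensor product of the colors crossing the $k$th one. The complement of the cocores is a disc, in which the graph represents a morphism. Applying it to the state gives a vector in a tensor product of the spaces $W_k$ and $W_k^*$, hence an element of $\cO(\cA)^{\otimes2g}$. Moving a coupon, a cup, or a cap across a cocore is a defining relation of the coend. All other relations can be performed inside the disc. So this map is well defined, and the boundary relation shows that it is inverse to the one in the statement.
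\end{proof}

Suppose that crossings between two kinds of colors are given by natural isomorphisms $c_{V,W}:V\otimes W\to W\otimes V$ satisfying the hexagon identities, with $V$ passing over $W$. We then define $y\cdot y'$ by drawing $y$ over $y'$, with the ends of $y$ to the left of those of $y'$. Crossings are read as coupons, and states are tensored.

If $W\in\cT$, we always take $c_{V,W}(v\otimes w)=\chi(\wt v,\wt w)\,w\otimes v$. Dragging ends to the right under the other edges gives a third rule.
\begin{itemize}
\item[(R3)] If $a$ is a $\cT$-graph disjoint from $y$, and the state is a tensor product of weight vectors, then $y\sqcup a=t\;y\cdot a$. The scalar $t$ is a product of values of $\chi$, and depends only on the order of the ends and on their weights.
\end{itemize}

\subsection{Heisenberg local systems}

Let $\bT$ be the algebra $\Sk(\cT)$. By Lemma~\ref{L:cut}, it is graded by $H_1(\Sigma,\partial_-;\Lambda)\cong H_1(\Sigma;\Lambda)$, with one-dimensional homogeneous parts. Every graph with one-dimensional colors, non-zero coupons, and non-zero state is a unit. Closed curves of colors $\lambda$ and $\mu$ with intersection number $m$ commute up to $\chi(\lambda,\mu)^{2m}$. Thus $\bT$ is a quantum torus.

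For $\nu=\sum n_i\alpha_i\in Q_+$ and $n=|\nu|$, let $X_\nu$ be the space of configurations of $n$ distinct points of $\Sigma$, of which $n_i$ have color $i$. Let $Y_\nu\subset X_\nu$ consist of the configurations meeting $\partial_-$.

For $x\in X_\nu$, define $L_x$ like $\Sk(\cT)$, using graphs in which an edge of color $\Bbbk_{\alpha_i}$ issues from each point of $x$ of color $i$. Graphs are drawn in $\Sigma$ enlarged by an outer collar, so that $x$ may meet $\partial\Sigma$. Isotopies fix $x$, but may rotate the edges around it. The other relations are imposed away from $x$. We add one move: an edge may slide across a point of $x$, after which it passes under the edge issuing from that point. Stacking makes $L_x$ a right $\bT$-module, and (R3) still holds.

\begin{lemma}\label{L:rank}
The $\bT$-module $L_x$ is free of rank one.
\end{lemma}

\begin{proof}
We may assume that $x$ is a row of points near the left end of $\partial_-$. Let $\ell_x$ consist of short edges going straight down. In any graph, we can clear the region below $x$, bend each issuing edge down to $\partial_-$, and cut it there. By (R3), the result lies in $\ell_x\bT$.

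Next, choose disjoint paths from the left end of $\partial_-$ to the points of $x$. Draw them over a given graph, and join them to the issuing edges. This produces an element of $\bT$, and turns the additional move into a regular isotopy. Rotating an issuing edge past its path creates a curl whose earlier branch is on top. Such a curl is either clockwise and positive, or counterclockwise and negative. Its value is $(\chi(\alpha_i,\alpha_i)\kappa(\alpha_i))^{\pm1}$, which is $1$ by \eqref{E:kappa}. We obtain a $\bT$-linear map $L_x\to\bT$ sending $\ell_x$ to a unit.
\end{proof}

Isotopies of configurations transport graphs, so the spaces $L_x$ form a local system. Let $\bL$ be its tensor product with the sign system, whose fiber at $x$ is $\bigwedge^n\Bbbk^x$.

\begin{definition}
We set
\[
 \cH^\dagger=\bigoplus_\nu H_{|\nu|}(X_\nu,Y_\nu;\bL),\qquad
 \cH^\BM=\bigoplus_\nu H^\BM_{|\nu|}(X_\nu,Y_\nu;\bL).
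\]
The \emph{small homology} $\oH$ is the image of the natural map $\iota:\cH^\dagger\to\cH^\BM$. For a left $\bT$-module $M$, we define $\oH{}^M$ in the same way, using $\bL\otimes_\bT M$.
\end{definition}

A mapping class $f$ acts on these spaces and on $\bT$, with $f(yh)=f(y)f(h)$. If $\psi:M\to M'$ satisfies $\psi(hm)=f(h)\psi(m)$, we get a map $f\otimes\psi:\oH{}^M\to\oH{}^{M'}$. These maps are the homological representations.

\subsection{Structure and bases}

A \emph{multiarc} $\gamma$ is a family of disjoint oriented properly embedded arcs $\gamma_1,\dots,\gamma_n$ with ends in $\partial_-$, each colored by a simple root. The cube $\gamma_1\times\dots\times\gamma_n$ has its boundary in $Y_\nu$. At its point $(x_1,\dots,x_n)$, take the graph formed by the segments of the arcs $\gamma_k$ from $x_k$ to their ends, tensored with $x_1\wedge\dots\wedge x_n$. This is a flat section of $\bL$. It defines a class $[\gamma]\in\cH^\dagger$ which is independent of the numbering, and $f[\gamma]=[f(\gamma)]$.

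Let $\bj=(\bj_1,\dots,\bj_{2g})$ be a tuple of words in the colors. The \emph{standard} multiarc $\gamma_\bj$ consists of parallel copies of each $c_k$, colored from left to right by the letters of $\bj_k$. For two single words $\bi=(i_1,\dots,i_m)$ and $\bj=(j_1,\dots,j_m)$, set
\begin{equation}\label{E:symmetrizer}
 \Omega(\bj,\bi)=\sum_{\pi}\ \prod_{a<b,\ \pi(a)<\pi(b)}\chi(\alpha_{j_a},\alpha_{j_b}),
\end{equation}
where $\pi$ ranges over the permutations with $i_{\pi(a)}=j_a$ for all $a$. For words of different lengths, set $\Omega=0$. This is the quantum symmetrizer. For discs, the next statement goes back to \cite{SV91,BM24}.

\begin{proposition}\label{P:bases}
The classes $[\gamma_\bj]$ form a $\bT$-basis of $\cH^\dagger$. There is a $\bT$-basis $(\Gamma_\bi)$ of $\cH^\BM$, indexed by the same tuples, such that
\begin{equation}\label{E:fusion}
 \iota[\gamma_\bj]=\sum_\bi\ \prod_{k=1}^{2g}\Omega(\bj_k,\bi_k)\ \Gamma_\bi .
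\end{equation}
Moreover, $\oH{}^M=\oH\otimes_\bT M$ for every $M$.
\end{proposition}

\begin{proof}
Let $C\subset X_\nu$ be the set of configurations contained in the cocores. Push the points of $\Sigma$ away from the cocores along the bands, and then down the rectangle. This motion is injective, fixes the cocores, and brings every other point to $\partial_-$ in finite time. Stopping when the first point of a configuration arrives gives a deformation retraction of $X_\nu\smallsetminus C$ onto $Y_\nu$.

The configurations lying in the open bands, with no two points on the same parallel of a core, form an open neighborhood $C\times(-1,1)^n$ of $C$. The components of $C$ are contractible. They correspond to the standard multiarcs, whose cubes meet this neighborhood in fibers. The first claim follows by excision.

The boundary of the oriented $2n$-manifold $X_\nu$ is the union of $Y_\nu$ and of the set $Y_\nu^+$ of configurations meeting $\partial_+$. Poincar\'e--Lefschetz duality gives $H_n^\BM(X_\nu,Y_\nu;\bL)\cong H^n(X_\nu,Y^+_\nu;\bL)$. Apply the previous argument with cores and cocores exchanged. It shows that this group is free, with coordinates given by twisted intersection numbers with cubes $D_\bi$. Here $D_\bi$ is a product of parallel copies of the cocores, whose colors spell $\bi_k$ along $c_k$.

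It suffices to compute these numbers in one band, drawn with its core pointing upwards. The points of intersection of $\gamma_\bj$ with $D_\bi$ correspond to the permutations in \eqref{E:symmetrizer}, the $a$th arc carrying its point at level $\pi(a)$. The sign of the intersection is $\operatorname{sgn}\pi$, up to a constant, and it is cancelled by the sign system.

Trivialize $\bL$ on $D_\bi$ by vertical edges, at a configuration in which higher points lie further left. Then every edge passes to the right of the higher points. In the section defining $[\gamma_\bj]$, the $a$th edge passes to the left of the $b$th point exactly when $a<b$ and $\pi(a)<\pi(b)$. Sliding it across that point creates one positive crossing, of value $\chi(\alpha_{j_a},\alpha_{j_b})$. This proves \eqref{E:fusion}.

These arguments apply to any coefficients, and the matrix of $\iota$ has entries in $\Bbbk$. The last claim follows.
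\end{proof}

\begin{remark}\label{R:comparison}
Let $\fg=\fsl_2$, with simple root $\alpha$, and let $\Lambda=Q$. Write the transport along a surface braid $\beta$ as $\ell_x\mapsto\ell_x\varphi(\beta)^{-1}$, following \cite[Appendix~A.1]{DM22}. The crossing computation above shows that $\varphi$ sends a counterclockwise half twist to $-q^{-2}$. When the last point travels along one of the standard generators of $\pi_1(\Sigma)$, we obtain a power of $q$ times that curve, colored by $\alpha$.

Hence $\bT\cong\Bbbk\otimes_{\Z[q^{\pm1}]}\Z[\mathbb H_g]$, where $\mathbb H_g$ is the Heisenberg group, and $\varphi$ is the homomorphism of \cite[Lemma~2.3]{DM22}. Up to units, $(\Gamma_\bi)$ is the basis of \cite[Proposition~2.9]{DM22}, since both are dual to the cubes $D_\bi$. For words of length $m$ we have $\Omega=q^{m(m-1)/2}[m]_q!$. So, if $q$ has odd order $r$, then $\oH$ is spanned by the basis vectors with fewer than $r$ points on each core. This is the small homology of \cite{DM22}.
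\end{remark}

\subsection{Diagrammatic calculus}

We need only two of the relations between homology classes, compare \cite[Proposition~2.13]{DM22}.

\begin{proposition}\label{P:rules}
The classes $[\gamma]$ are invariant under isotopy, and satisfy the following rules.
\begin{itemize}
\item[(V)] If a component of $\gamma$ cuts off an empty half-disc along $\partial_-$, then $[\gamma]=0$.
\item[(C)] Suppose that a component of color $i$ splits into $a'$ and $a''$ as in \textup{(R2)}. Let $\gamma'$ and $\gamma''$ be obtained by replacing it with $a'$ and with $a''$. Then
\[
 [\gamma]=[\gamma'']+\kappa(\alpha_i)^{-\varepsilon}\,t\;[\gamma']\cdot a''[e^{\alpha_i}].
\]
Here $t$ is the scalar of \textup{(R3)}, computed with weight $-\alpha_j$ at the end of each component of $\gamma'$ of color $j$.
\end{itemize}
An isotopy invariant function from multiarcs to a right $\bT$-module which satisfies \textup{(V)} and \textup{(C)} is determined by its values on standard multiarcs.
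\end{proposition}

\begin{proof}
In (V), the cube can be deformed into $Y_\nu$. In (C), it is the union of the cubes of $\gamma'$ and $\gamma''$. On the second one, the section is the one defining $[\gamma'']$. On the first, one edge runs along the rest of $a'$ and then along $a''$. We cut this edge by (R2), and detach $a''$ by (R3).

For the last claim, let $\gamma$ run through the bands parallel to the cores, and consider its pieces in the rectangle. If a piece has both ends on the bottom side, then (V) applies to an innermost one. Otherwise, an outermost piece with both ends on the top side can be pushed down to $\partial_-$. Rule (C) then gives two multiarcs with fewer such pieces. By induction, we may assume that every component is parallel to a core.

Suppose that a component $a''$ has the wrong orientation, and let $a'$ be a parallel arc with the right one. Replace $a''$ with the arc which follows $a'$, turns, and returns along $a''$. This arc satisfies (V). Cutting it at the turn expresses the multiarc containing $a''$ in terms of the one containing $a'$.
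\end{proof}

As in \cite[Section~2.3]{DM22}, there are $\bT$-linear operators $\cE_i$ and $\cF_i$ on $\cH^\dagger$. The operator $\cE_i$ takes the part of the boundary of a cycle where a point of color $i$ lies on $\partial_-$. It slides that point to the left corner and deletes it, its edge becoming an ordinary end. The operator $\cF_i$ sends $[\gamma]$ to $[\gamma\sqcup\delta]$, where $\delta$ is an arc of color $i$ parallel to $\partial_+$, running from right to left.

\section{Quantum representations of mapping class groups}\label{S:quantum}

\subsection{Quantum groups}

For a word $\bi$, write $E_\bi=E_{i_m}\cdots E_{i_1}$. Let $\fu^+$ be the Nichols algebra of $\chi$. It is the quotient of the free algebra on the $E_i$ by the elements $\sum a_\bi E_\bi$ such that $\sum_\bi\Omega(\bj,\bi)a_\bi=0$ for all $\bj$. Let $\fu^-$ be a copy of it with generators $F_i$. If $q$ is not a root of unity, then $\fu^+=U_q^+\fg$ \cite{Lu93,J96}. Otherwise $\fu^+$ is finite-dimensional, and at the roots of unity of Theorem~\ref{T:intro}(3) it is the positive part of the small quantum group \cite{He06,AS10}.

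Let $\cB$ be the category of finite-dimensional $\Lambda$-graded $\fu^+$-modules, where $E_i$ has degree $\alpha_i$. It contains $\cT$. Let $K_i$ act on weight $\lambda$ by $\chi(\alpha_i,\lambda)$. Let $\cC$ be the category of such modules with an additional action of $\fu^-$, where $F_i$ has degree $-\alpha_i$ and $[E_i,F_j]=\delta_{ij}(K_i-K_i^{-1})$. Tensor products are given by
\[
 \Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad \Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i .
\]
Thus $\cC$ consists of weight modules over $U_q\fg$ for generic $q$, and over the unrolled quantum group at roots of unity. The opposite coproduct is used in \cite{BCGP16,DGP18,DM22}. Twisting by the R-matrix identifies the two braided categories.

We use two standard facts.
\begin{itemize}
\item[(Q1)] The braiding of $\cC$ is $c_{V,W}=\mathrm{flip}\circ\chi\circ\sum_{\nu\in Q_+}\Theta_\nu$, where $\Theta_0=1\otimes1$ and $\Theta_\nu\in\fu^-_{-\nu}\otimes\fu^+_\nu$ is a non-degenerate tensor. For $V\in\cC$ and $W\in\cB$, the same formula defines a natural isomorphism in $\cB$ which satisfies the hexagon identities.
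\item[(Q2)] For every $m$, some $L\in\cC$ is generated by a weight vector $\ell$ which is killed by all $E_i$, and on which $\fu^-$ acts freely up to height $m$. The same holds with $E$ and $F$ exchanged.
\end{itemize}
For (Q2), take a simple module of large highest weight if $q$ is generic, and a baby Verma module otherwise.

\subsection{Skein algebras and Borel skeins}

The \emph{stated skein algebra} is $\cS=\Sk(\cC)$. By (Q1), stacking makes $\Sk(\cB)$ an $(\cS,\bT)$-bimodule, compatibly with the action of $\Mod(\Sigma)$.

Let $N_i\in\cB$ have basis $n_0$ and $n_1=E_in_0$, with $n_0$ of weight $0$. Set $\xi_i=\langle n_1^*,n_0\rangle$, and let $\fB\subset\cO(\cB)$ be the subalgebra generated by the $\xi_i$. Applying the coproduct in $N_{j_1}\otimes\dots\otimes N_{j_m}$, we find that $\xi_\bj=\xi_{j_1}\cdots\xi_{j_m}$ satisfies
\begin{equation}\label{E:pairing}
 \xi_\bj(E_\bi)=\Omega(\bj,\bi).
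\end{equation}
Hence $\fB$ is the graded dual of $\fu^+$, and $\cO(\cB)=\bigoplus_\lambda\fB e^\lambda$. Rule (R3) detaches the factors $e^\lambda$, at the cost of scalars depending only on degrees. Lemma~\ref{L:cut} therefore gives an isomorphism of right $\bT$-modules
\begin{equation}\label{E:free}
 \Sk(\cB)\cong\fB^{\otimes2g}\otimes\bT .
\end{equation}

\begin{lemma}\label{L:ideal}
The restriction map $\res:\cO(\cC)\to\cO(\cB)$ is surjective. Its kernel is the ideal $J$ generated by the elements of positive weight.
\end{lemma}

\begin{proof}
A diagonal coefficient of a vector of weight $\lambda$ restricts to $e^\lambda$. A vector of weight $\lambda$ which is not killed by $E_i$ gives $\xi_ie^\lambda$. So $\res$ is surjective. The weights of $\cO(\cB)$ lie in $-Q_+$, so $J\subset\ker\res$.

The kernel is spanned by coefficients $f=\langle\phi,v\rangle$ such that $v$ and $\phi$ are homogeneous and $\phi$ vanishes on $N=\fu^+v$. We prove that $f\in J$ by induction on $\dim N$.

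By (Q2), there are a lowest weight module $L'\in\cC$ and a morphism $\Bbbk_\mu\otimes L'\to N$ in $\cB$ sending the generator to $v$. Let $L$ be the dual of $L'$, and choose a weight basis $(\ell_b)$ of $L$ in which $\ell_0$ is dual to the generator. By duality, our morphism is a vector
\[
 w=v\otimes\ell_0+\sum_{b\neq0}v_b\otimes\ell_b\in N\otimes L
\]
killed by every $E_i$, where each $v_b$ has higher weight than $v$.

The submodule generated by $w$ is $\fu^-w$, and $\phi\otimes\ell_0^*$ vanishes on $w$. Hence the coefficient
\[
 \langle\phi\otimes\ell_0^*,w\rangle=f\,\langle\ell_0^*,\ell_0\rangle+\sum_{b\neq0}\langle\phi,v_b\rangle\langle\ell_0^*,\ell_b\rangle
\]
is either zero or of positive weight. By induction, $\langle\phi,v_b\rangle\in J$ for $b\neq0$. It follows that $f\langle\ell_0^*,\ell_0\rangle\in J$.

Finally, the antipode $S$ preserves weights, and $\sum_b\langle\ell_0^*,\ell_b\rangle\,S\langle\ell_b^*,\ell_0\rangle=1$. The second factor has positive weight when $b\neq0$. Thus $\langle\ell_0^*,\ell_0\rangle$ has a right inverse modulo $J$, and $f\in J$.
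\end{proof}

\subsection{Verma modules}

Recall that $\cM=\cS/\cS\cS_+$. We denote the empty graph by $\varnothing$.

\begin{proposition}\label{P:Verma}
The map $s\mapsto s\cdot\varnothing$ induces a $\Mod(\Sigma)$-equivariant isomorphism of $\cS$-modules $\cM\to\Sk(\cB)$.
\end{proposition}

\begin{proof}
Under Lemma~\ref{L:cut}, the map $\cS\to\Sk(\cB)$ is $\res^{\otimes2g}$, so it is surjective. Its kernel is a left ideal containing $\cS_+$. By Lemma~\ref{L:ideal} and (R1), the kernel is spanned by disjoint unions $y\sqcup a[f]$ in which $f$ has positive weight.

Drag the ends of $a$ to the right, under the edges of $y$, and compensate by applying the inverse braidings to the state. By (Q1), these act on the states of $a$ through $\fu^+$ and through scalars on weight spaces. We obtain a sum of products $y'\cdot a[f']$ with $\wt f'\in\wt f+Q_+$. All of them lie in $\cS\cS_+$.
\end{proof}

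The part of weight zero of $\Sk(\cB)$ is $\varnothing\cdot\bT$, and the left and right actions commute. Therefore
\begin{equation}\label{E:Cartan}
 \cS_0/(\cS_0\cap\cS\cS_+)\cong\bT
\end{equation}
as algebras, and $\bT$ acts on $\cM$ through right multiplication by $\cS_0$.

\begin{proposition}\label{P:simple}
For every $\bT$-module $M$, every non-zero $\cS$-submodule of $\cM\otimes_\bT M$ has non-zero intersection with $\varnothing\otimes M$.
\end{proposition}

\begin{proof}
Let $y$ be a non-zero element of $\cM\otimes_\bT M=\fB^{\otimes2g}\otimes M$, and fix $k$. We construct $s\in\cS$ such that $sy$ is non-zero, has weight zero in the $k$th factor, and involves no new weights in the other factors. Doing this for each $k$ in turn proves the claim.

Among the weights $-\nu$ occurring in the $k$th factor of $y$, choose one for which $m=|\nu|$ is maximal. Let $N$ be the quotient of $\fu^+$ by its part of height greater than $m$. Each $b\in\fB$ occurring in that factor is the coefficient $\langle b,1\rangle$ of $N$. Choose $L$ and $\ell$ as in (Q2), and a functional $\phi$ supported on the weight $\wt\ell-\nu$.

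The complement of the cores is a disc. So there is an arc $a$, with both ends at the far left of $\partial_-$, which crosses $c_k$ once and misses the other cores. Orient it so that the crossing is $c_{L,N}$, and set $s=a[\langle\phi,\ell\rangle]$.

We compute $sy$ in $\Sk(\cB)$. Before the crossing, we may recolor $a$ by the submodule $\Bbbk\ell$. After it, we may recolor $a$ by the quotient $\bar L$ of $L$ by the weights of depth less than $m$, because these form a $\fu^+$-submodule killed by $\phi$. In the resulting coupon $\Bbbk\ell\otimes N\to N\otimes\bar L$, only the terms $\Theta_\mu$ with $|\mu|=m$ survive, and they are non-zero only on $\ell\otimes1$.

The coupon thus factors through the one-dimensional quotient of $N$, and takes values in the top parts of $N$ and $\bar L$. All of these belong to $\cT$. Sliding the projection and the inclusions to $\partial_-$ replaces $a\cup c_k[b]$ with
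\[
 (\phi\otimes b)\big(\Theta_\nu(\ell\otimes1)\big)\;h,
\]
where $h$ is a $\cT$-graph which does not depend on $\phi$ or $b$, and which is a unit of $\bT$. It is disjoint from the other cores, so (R3) applies to it.

Hence $s$ applies the functional $b\mapsto(\phi\otimes b)(\Theta_\nu(\ell\otimes1))$ to the $k$th factor, rescales the weight spaces of the other factors by non-zero scalars, and acts on $M$ by $h$. By (Q1) and (Q2), every functional on $\fB_{-\nu}$ arises from some $\phi$. We can therefore choose $\phi$ with $sy\neq0$.
\end{proof}

For an $\cS$-module $\bW$, let $\bW^+$ be the subspace killed by $\cS_+$. It is a $\bT$-module by \eqref{E:Cartan}.

\begin{corollary}\label{C:highest}
The natural map $\cM\otimes_\bT\bW^+\to\bW$ is injective. If $M$ is a simple $\bT$-module, then $\cM\otimes_\bT M$ is simple. If $q$ is a root of unity, then $\bW^+\neq0$ whenever $\bW\neq0$, and every simple $\cS$-module is of this form.
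\end{corollary}

\begin{proof}
The first two claims follow from Proposition~\ref{P:simple} and \eqref{E:Cartan}. At a root of unity, $\cS$ has finitely many weights by Lemma~\ref{L:cut}. So $\cS_+$ is nilpotent, and $\bW^+\neq0$. If $\bW$ is simple, then $\bW\cong\cM\otimes_\bT\bW^+$, and $\bW^+$ is simple because $\cM$ is free over $\bT$.
\end{proof}

\section{Identification between homological and quantum representations}\label{S:iso}

\subsection{Main result: isomorphism of representations}

For a multiarc $\gamma$, let $\{\gamma\}\in\Sk(\cB)\cong\cM$ be the graph obtained by giving the coefficient $\xi_i$ to each component of color $i$.

\begin{theorem}\label{T:main}
There is a unique $\bT$-linear map $\Phi:\cH^\dagger\to\cM$ such that $\Phi[\gamma]=\{\gamma\}$ for every multiarc $\gamma$. It is $\Mod(\Sigma)$-equivariant, and induces isomorphisms
\[
 \oH\cong\cM,\qquad \oH{}^M\cong\cM\otimes_\bT M
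\]
for all $\bT$-modules $M$. Up to sign, it carries $\cE_i$ to the action of $E_i$ on states.
\end{theorem}

\begin{proof}
The elements $\{\gamma\}$ satisfy (V), because $n_1^*(n_0)=0$. Rule (R2) gives
\[
 a[\xi_i]=a''[\xi_i]+\kappa(\alpha_i)^{-\varepsilon}\,a'[\xi_i]\sqcup a''[e^{\alpha_i}].
\]
In $\{\gamma'\}$, a component of color $j$ has states of weight $0$ at its start and $-\alpha_j$ at its end. So detaching $a''[e^{\alpha_i}]$ by (R3) produces the scalar $t$ of Proposition~\ref{P:rules}, and the elements $\{\gamma\}$ satisfy (C).

Define $\Phi$ on the basis of Proposition~\ref{P:bases} by $\Phi[\gamma_\bj]=\{\gamma_\bj\}$. By Proposition~\ref{P:rules}, we have $\Phi[\gamma]=\{\gamma\}$ for all $\gamma$. Equivariance follows, since $f[\gamma]=[f(\gamma)]$ and $f\{\gamma\}=\{f(\gamma)\}$.

Under \eqref{E:free}, we have $\{\gamma_\bj\}=\xi_{\bj_1}\otimes\dots\otimes\xi_{\bj_{2g}}\otimes1$, so $\Phi$ is surjective. By \eqref{E:pairing}, its kernel is that of the matrix $\Omega^{\otimes2g}$, extended to $\bT$. By \eqref{E:fusion}, this is also the kernel of $\iota$. Hence $\oH\cong\cM$, and the case of coefficients follows from Proposition~\ref{P:bases}.

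Finally, $E_i$ acts on the state of $\{\gamma\}$ at one end at a time, while $K_i$ acts at the ends to its left. At the start of a component of color $i$, it turns $\xi_i$ into $e^{\alpha_i}$. At the end, it erases the component with a factor $-\kappa(\alpha_i)$, since $E_in_1^*=-\kappa(\alpha_i)n_0^*$. These terms match the two corresponding faces of the cube. Indeed, sliding the boundary point to the left corner creates crossings whose value is that of the operators $K_i$. On the second face it also creates a clockwise cap, of value $\kappa(\alpha_i)$.
\end{proof}

Together with Corollary~\ref{C:highest}, this proves Theorem~\ref{T:intro}(1).

\subsection{Corollary: integral forms}

Let $\fg=\fsl_2$, $\Lambda=\Z$, and $\Bbbk=\mathbb Q(q^{1/2})$, with $\chi(\lambda,\mu)=q^{\lambda\mu/2}$ and $\kappa(\lambda)=(-q)^{-\lambda}$. Set $\bA=\Z[q^{\pm1/2}]$. Since $\chi$ and $\kappa$ take values in $\bA^\times$, the constructions of Section~\ref{S:homological} and Proposition~\ref{P:bases} hold over $\bA$. The ring $\bT_\bA$ is obtained from $\Z[\mathbb H_g]$ by adjoining square roots of the generators, up to units.

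Let $V$ be the two-dimensional module, with basis $v_-$ and $v_+=Ev_-$. Let $\cS_\bA\subset\cS$ be the $\bA$-span of the tangle diagrams colored by $V$ whose states are basis vectors. This is L\^e's stated skein algebra of $\Sigma$ with one boundary edge \cite{Le18,Ha22}.

\begin{theorem}\label{T:integral}
The map $\Phi$ gives a $\Mod(\Sigma)$-equivariant isomorphism
\[
 \cH^\dagger_\bA\cong\cS_\bA/\cS_\bA\cS_{\bA,+}.
\]
It identifies $\cH_\bA^\BM$ with the $\bT_\bA$-lattice in $\cM$ spanned by the elements $\{\gamma_\bj\}/\prod_k[m_k]_q!$, where $m_k$ is the length of $\bj_k$.
\end{theorem}

\begin{proof}
The braiding and duality maps of $V$ are defined over $\bA$. So Lemma~\ref{L:cut} identifies $\cS_\bA$ with $\cO_\bA^{\otimes2g}$, where $\cO_\bA$ is generated by the four coefficients $\mathsf a,\mathsf b,\mathsf c,\mathsf d$ of $V$. We name them so that $\mathsf b$ has positive weight and $\mathsf c$ has negative weight. The monomials $\mathsf c^k\mathsf a^l\mathsf b^m$ and $\mathsf c^k\mathsf d^{l+1}\mathsf b^m$ form the usual basis of $\cO_\bA$.

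Restriction kills $\mathsf b$, sends $\mathsf a$ and $\mathsf d$ to $e^{\pm1}$, and sends $\mathsf c$ to $\xi e^{-1}$. Its kernel is therefore $\cO_\bA\mathsf b$, and its image is free on the elements $\xi^ke^\lambda$. Hence the image of $\cS_\bA$ in $\cM$ is the free $\bT_\bA$-module on the elements $\{\gamma_\bj\}$, which $\Phi$ identifies with $\cH_\bA^\dagger$. The proof of Proposition~\ref{P:Verma} now involves only braidings of tensor powers of $V$ and $V^*$, so the kernel is $\cS_\bA\cS_{\bA,+}$. The last claim is \eqref{E:fusion}.
\end{proof}

These modules are free, so the theorem can be specialized to any value of $q^{1/2}$ in any commutative ring, and to any coefficients.

\subsection{Corollary: representations from unrolled quantum groups}

Let $\Bbbk=\C$ and $\Lambda=Q$. We assume either that $q=e^{2\pi\mathrm i/r}$ with $r\geq3$ odd, and prime to $3$ in type $G_2$, or that $\fg=\fsl_2$ and $q=e^{\pi\mathrm i/r}$ with $r\geq2$ not divisible by $4$. Set
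\[
 Z=\{z\in Q\mid\chi(z,Q)^2=1\},\qquad d=|Q/Z|\,(\dim\fu^+)^2 .
\]
Let $\cC^H$ be defined like $\cC$, but with weights in the dual $\fh^*$ of the Cartan subalgebra. It is graded by $\fh^*/Q$, and its part of degree zero is $\cC$. It is a relative modular category with periodicity group $Z$, and it defines a $Z$-graded TQFT $\bV$ \cite{BCGP16,D17,DGP18}.

Let $\hat\Sigma=\Sigma\cup D$ be the surface capped with a disc. For a projective object $P\in\cC$ and a class $\omega\in H^1(\Sigma;\fh^*/Q)$, let $\bV(P,\omega)=\bigoplus_z\bV^z(P,\omega)$ be the state space of $\hat\Sigma$ with one negative point of color $P$ in $D$. We use the following properties of the theory, see \cite{D17} and the summary in \cite[Sections~1.2--1.3]{DGP18}.
\begin{itemize}
\item[(T1)] The space $\bV^0(P,\omega)$ is obtained from the invariant of closed $3$-manifolds by the universal construction. It is spanned by ribbon graphs in any fixed connected $3$-manifold bounded by $\hat\Sigma$, and these satisfy the skein relations of $\cC^H$.
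\item[(T2)] For $z\in Z$, a knot $K$ of color $\C_z$ can be replaced with the scalar $\kappa(z)q^{2(\omega(K),z)}$. Here $\kappa(z)=\pm1$ is the dimension of $\C_z$.
\item[(T3)] Up to a non-zero constant, the invariant of a graph in $S^3$ is the modified trace of a cutting presentation along a projective edge.
\item[(T4)] The degree can be shifted by changing the color: there are isomorphisms $\bV^z(P,\omega)\cong\bV^0(P\otimes\C_z,\omega)$, given by operations supported near the marked point. They come from the graded category of projective objects which the extended theory assigns to the circle \cite[Section~7]{D17}.
\end{itemize}

Let $U_\mu$ be the module freely generated by a vector of weight $\mu$. It is projective, of dimension $(\dim\fu^+)^2$. The sum $\fu^H$ of the $U_\mu$ over a set of representatives of $Q/Z$ lifts the regular representation of the small quantum group.

The center of $\bT$ is its part graded by $H_1(\Sigma;Z)$. For each character of the center, there is exactly one simple $\bT$-module, and it has dimension $|Q/Z|^g$. Let $M_\omega$ be the simple module on which each simple closed curve $K$ of color $z\in Z$ acts by $\kappa(z)q^{2(\omega(K),z)}$. There is at most one, and the next proof shows that it exists. By Schur's lemma, each $f\in\Mod(\Sigma)$ determines, up to a scalar, an isomorphism $\psi_f:M_\omega\to M_{f_*\omega}$ such that $\psi_f(hm)=f(h)\psi_f(m)$.

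\begin{theorem}\label{T:TQFT}
For every $\omega\in H^1(\Sigma;\fh^*/Q)$ there is an isomorphism
\[
 \Phi_\omega:\oH{}^{M_\omega}\to\bV(\fu^H,\omega)
\]
such that $\bV(f)\circ\Phi_\omega$ is a non-zero multiple of $\Phi_{f_*\omega}\circ(f\otimes\psi_f)$ for every $f\in\Mod(\Sigma)$. On the homology of each $X_\nu$, the generators $E_i$ and $F_i$ correspond to non-zero multiples of $\cE_i$ and $\cF_i$, and $K_i$ to a scalar.
\end{theorem}

\begin{proof}
\emph{The state space as a weight module.} Inserting coupons makes $P\mapsto\bV^0(P,\omega)$ a contravariant linear functor. The morphisms between the modules $U_\mu$ therefore make
\[
 \bW=\bW_\omega=\bigoplus_{\mu\in Q}\bV^0(U_\mu,\omega)
\]
a weight module. Every projective object is a summand of a sum of modules $U_\mu$, so $\bV^0(P,\omega)\cong\Hom(P,\bW)$, naturally in $P$. Since $U_\mu\otimes\C_z\cong U_{\mu+z}$, property (T4) gives $\bV(\fu^H,\omega)\cong\bW$, compatibly with mapping classes.

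\smallskip
\emph{The action of the skein algebra.} Let $G$ be a $\cC$-graph in $\Sigma$ whose ends have total color $V$. Draw it in a collar attached to a $3$-manifold along $\Sigma$, and lead its ends to the left of the marked point. This defines maps $\Hom(P,\bW)\to\Hom(V\otimes P,\bW)$ which are natural in $P$, hence a morphism $\rho_G:V\otimes\bW\to\bW$.

Let the stated graph $(G,v)$ act by $w\mapsto\rho_G(v\otimes w)$. The relations of $\cS$ hold by (T1), and composing collars corresponds to stacking. So $\bW$ is an $\cS$-module, and the action commutes with the quantum group, in the sense that $\cS\otimes\bW\to\bW$ is a morphism of weight modules. Functoriality gives
\begin{equation}\label{E:equivariance}
 \bV(f)(sw)=f(s)\,\bV(f)(w).
\end{equation}

\smallskip
\emph{The bound $\dim\bW\leq d^g$.} Apply (T1) to a handlebody. Every graph is equivalent to a sum of graphs with one coupon and one edge along each handle. The color $V_j$ of the $j$th edge has a degree $a_j\in\fh^*/Q$ prescribed by $\omega$. We obtain morphisms $\bigotimes_j V_j^*\otimes V_j\to\bW$ whose images span $\bW$.

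Coupons slide along the handles, so these morphisms factor through a tensor product of $g$ spaces of matrix coefficients. The $j$th one is $\bigoplus_{\mu\in a_j}U_\mu^*$. By (T2), adding a parallel edge of color $\C_z$ only rescales a vector. So the summands indexed by $\mu$ and $\mu+z$ have the same image, and the bound follows.

\smallskip
\emph{Non-vanishing.} Embed $\hat\Sigma$ in $S^3$ as the standard Heegaard surface. Color the cores of the two handlebodies by non-zero projective modules, with degrees chosen so as to induce $\omega$ on $\hat\Sigma$. These cores form the closure of a pure braid, which acts invertibly on the tensor product $P_0$ of the colors.

The modified trace does not vanish identically on $\End(P_0)$, because every projective object is a retract of some $P_0\otimes V$. By (T3), we can insert a coupon so that the resulting graph has non-zero invariant. Place this coupon in a ball which meets $\hat\Sigma$ in $D$. The graph then crosses $\hat\Sigma$ only in $D$, where its edges can be fused into one projective edge of degree zero. Its part in the inner handlebody is a non-zero vector, so $\bW\neq0$.

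\smallskip
\emph{The isomorphism.} By Corollary~\ref{C:highest}, we have $\bW^+\neq0$, and $\cM\otimes_\bT\bW^+$ embeds into $\bW$. By \eqref{E:free},
\[
 d^g\geq\dim\bW\geq(\dim\fu^+)^{2g}\dim\bW^+\geq(\dim\fu^+)^{2g}\,|Q/Z|^g=d^g .
\]
So the embedding is an isomorphism, and $\bW^+$ is simple. By (T2), we have $\bW^+\cong M_\omega$. Composing with Theorem~\ref{T:main} defines $\Phi_\omega$. By \eqref{E:equivariance}, the map $\bV(f)$ sends $\bW_\omega^+$ to $\bW^+_{f_*\omega}$ by a multiple of $\psi_f$. It therefore acts on all of $\bW_\omega$ by the same multiple of $f\otimes\psi_f$.

\smallskip
\emph{The quantum group.} We have $E_i(sw)=(E_is)w+(K_is)(E_iw)$. It follows that $E_i$ preserves $\bW^+$ and commutes there with $\bT$. The same is true of $K_i$. By Schur's lemma, $K_i$ is a scalar on $\bW^+$, and the nilpotent operator $E_i$ vanishes there. So $E_i$ acts on $\cM\otimes_\bT\bW^+$ through states, and Theorem~\ref{T:main} applies.

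For $F_i$, let $L\in\cC$ be generated by a lowest weight vector $\ell$ with $E_i\ell\neq0$. Let $\phi$ be the functional dual to $E_i\ell$, and set $s=\delta[\langle\phi,\ell\rangle]$. The arc $\delta$ slides across $D$ until it encircles the marked point. Hence
\[
 sw=(\phi\otimes\mathrm{id})\,c_{\bW,L}\,c_{L,\bW}(\ell\otimes w),
\]
which by (Q1) is a non-zero multiple of $F_iw$ on each weight space.

On the other hand, all $F_j$ kill $\ell$. So, in the product $s\cdot\{\gamma\}$, the start of $\delta$ can be moved to the far right at the cost of a scalar. The coefficient $\langle\phi,\ell\rangle$ restricts to $\xi_ie^{\wt\ell}$, and $\delta[e^{\wt\ell}]$ is a scalar in $\bT$ because $\delta$ is null-homologous. Thus $s\cdot\{\gamma\}$ is a non-zero multiple of $\{\gamma\sqcup\delta\}$, with a factor depending only on the weight.
\end{proof}

\begin{corollary}\label{C:conjecture}
Let $\fg=\fsl_2$ and $q=\zeta=e^{2\pi\mathrm i/r}$, with $r\geq3$ odd, so that $\fh^*/Q=\C/2\Z$. For every $\eta\in H^1(\Sigma;\C)$, the homological representation $\bar\rho_g^{\,\eta(r)}$ of the Torelli group defined in \cite[Section~6.3.1]{DM22} is isomorphic to the projective representation on $\bV(\fu^H,\eta/2)$.
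\end{corollary}

\begin{proof}
By Remark~\ref{R:comparison}, the representation $\bar\rho_g^{\,\eta(r)}$ is the action by the maps $f\otimes\psi_f$ on $\oH{}^M$, for a simple module $M$. In this module, the $r$th power of a standard curve $K$ of color $\alpha$ acts by $\zeta^{r\eta(K)}$. That power is the curve $K$ with color $r\alpha$, and $r\alpha$ generates $Z$. On $M_\omega$ it acts by $\zeta^{2r\omega(K)}$. Hence $M\cong M_{\eta/2}$.
\end{proof}

In particular, the formulas of \cite[Section~6.3.1]{DM22} apply to the TQFT. Projectively, the Torelli group acts on $\bV(\fu^H,\omega)$ by matrices whose entries are Laurent polynomials over $\Z[\zeta]$ in the $2g$ values $\zeta^{2\omega(K)}$.

\begin{remark}\label{R:Lyubashenko}
At the odd roots of unity above, the proof of Theorem~\ref{T:TQFT} also applies to the TQFT of the small quantum group \cite{DGP17,DGP18}. Graphs act through the forgetful functor from $\cC$, which sends every $\C_z$ to the trivial module. By \cite[Appendix~C]{DM22}, the module $\bW$ is then the $g$th tensor power of the adjoint representation, with Lyubashenko's action, and it has dimension $d^g$. It is therefore isomorphic to $\oH{}^{M_0}$. For $\fsl_2$, this is the equivalence of \cite[Theorem~6.1]{DM22}.
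\end{remark}

\end{document}
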